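\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Hybridization Number on Any Set of Rooted Trees\\ has a Fixed-Parameter 3-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \textsc{Hybridization Number} problem asks for a phylogenetic network with as few reticulations as possible that displays each of $t$ given rooted trees on $n$ taxa. It is fixed-parameter tractable in the number $k$ of reticulations when either $t$ or the out-degree of the trees is bounded. For unrestricted inputs, the best published algorithm takes time $n^{f(k)}t$. We remove both restrictions at the price of a factor of three. In time $k^{O(k)}\poly(n,t)$, our algorithm finds either a network with at most $3k-1$ reticulations that displays all input trees, or $k^{O(k)}$ taxa and trees that by themselves require more than $k$ reticulations. Thus the hybridization number of any set of trees is determined, up to a factor of three, by a subinstance whose size depends on neither $n$ nor $t$. We obtain the same approximation ratio for the level of the network, with the level as the only parameter, and we extend the algorithm to inputs in which every tree may contain incorrect branches. The main difficulty is that nonbinary trees do not tell us where the edges of the network meet its long chains of leaves. We show that these positions need not be found: at most $2k-1$ additional reticulations make them irrelevant.
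\end{abstract}

\section{Introduction}

Trees inferred from different genes of the same species often disagree. One cause is reticulate evolution, such as hybridization or horizontal gene transfer, which is modelled by a \emph{rooted phylogenetic network}~\cite{HRS}. This is a directed acyclic graph whose leaves are the species, or \emph{taxa}, and in which a node with two parents, a \emph{reticulation}, represents the merging of two lineages. Given a set $\T$ of $t$ rooted trees on a set $X$ of $n$ taxa, the \textsc{Hybridization Number} problem~\cite{BGMS} asks for a network that displays every tree in $\T$ and has the fewest possible reticulations. We denote this minimum by $h(\T)$.

The problem is NP-hard already for two binary trees~\cite{BS}, so most work has treated the number $k$ of reticulations as a parameter. Two binary trees can be handled in time $O(3.18^kn)$~\cite{WBZ}. Van Iersel, Kelk, Leki\'c, Whidden and Zeh~\cite{three} achieved time $c^k\poly(n)$ for three binary trees, and the problem is fixed-parameter tractable (FPT) for any number of binary trees~\cite{IL}. Real data sets, however, contain many trees, and these are rarely binary, because poorly supported branches are contracted. The authors of~\cite{three} single out algorithms for many nonbinary trees, ideally also allowing for other sources of disagreement, as the ultimate goal in this area.

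Progress towards this goal has required restrictions on the input. The problem is FPT for two nonbinary trees~\cite{LS,PK}. Van Iersel, Kelk and Scornavacca~\cite{IKS}, following~\cite{towards}, gave kernels with $4k(5k)^t$ and $20k^2(\Delta-1)$ taxa, where $\Delta$ is the maximum out-degree. When neither $t$ nor $\Delta$ is bounded, they obtained time $n^{f(k)}t$ and asked whether $k$ can be removed from the exponent of $n$. Kelk and Scornavacca~\cite{KS} gave an FPT algorithm for the relaxation in which the network only has to represent each cluster separately, but this does not approximate $h(\T)$. For example, insert one extra leaf at each of $m$ positions along the spine of a caterpillar. One reticulation suffices for all clusters of the resulting $m$ binary trees, while the trees themselves need at least $\log_2m$.

A constant ratio cannot be expected in polynomial time. Even for two binary trees, it would give a constant-factor approximation for \textsc{Directed Feedback Vertex Set}~\cite{killer}. This is NP-hard under the Unique Games Conjecture~\cite{Svensson}, and NP-hard outright according to a recent preprint~\cite{OpenAI}.

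In this article we show that a constant ratio can be achieved in FPT time, with no restriction on the trees or on the network.

\begin{thm}\label{thm:main}
Given any set $\T$ of $t$ rooted trees on a set of $n$ taxa and an integer $k\ge1$, one can find in time $k^{O(k)}\poly(n,t)$ either
\begin{enumerate}[label=(\roman*),noitemsep]
\item a network with at most $3k-1$ reticulations that displays $\T$, or
\item a set $Y$ of $k^{O(k)}$ taxa and a set $\Sm\subseteq\T$ of $k^{O(k)}$ trees such that the restrictions of these trees to $Y$ have hybridization number greater than $k$.
\end{enumerate}
\end{thm}

Testing for compatibility and then trying $k=1,2,\dots$ gives a 3-approximation that is FPT in $h(\T)$. To our knowledge, no constant-factor approximation in FPT time was known for unrestricted inputs. The second outcome also gives a structural statement: \emph{if every subinstance with at most $k^{O(k)}$ taxa and trees can be displayed with $k$ reticulations, then the whole instance can be displayed with $3k-1$.} We use this to handle trees with incorrect branches. We do not obtain an exact algorithm, and our running time is not of the form $c^k\poly(n,t)$ sought in~\cite{three}.

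Our starting point is the known fact that, after common subtrees have been collapsed, the taxa of an optimal network lie on $O(k)$ chains~\cite{IL,KS}. We compute a partition of the taxa that agrees with these unknown chains except at $O(k)$ places. Nonbinary trees need not reveal these places, since a multifurcation leaves a whole range of positions at which an edge may meet a chain. We therefore replace such an edge by two edges, one to each end of the part that contains the position, and let every tree choose between them. If the resulting network is too large or fails to display a tree, we can name $O(k^2)$ places, one of which is an error of the partition. This yields a bounded search. Moving a chain to a single place in a network is also the idea behind the chain reductions of~\cite{IL,IKS}. Those reductions must preserve the optimum, and their kernel sizes depend on the number or the degrees of the trees.

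The article is organized as follows. Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:chains} computes the approximate chains. Section~\ref{sec:straight} shows how to rebuild a network around them, and Section~\ref{sec:search} turns this into an algorithm. Section~\ref{sec:ext} treats the level and incorrect branches, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

A \emph{tree} on $X$ is a rooted tree whose leaves are bijectively labelled by $X$ and in which every inner node other than the root has at least two children. A \emph{cluster} of a tree is the set $C$ of leaves below one of its nodes, provided that $2\le|C|<|X|$. A cluster of $\T$ is a cluster of one of its trees. Contracting an inner edge of a tree deletes one cluster. For $Y\subseteq X$, the \emph{restriction} $T|Y$ is the tree whose clusters are the sets $C\cap Y$ with $C$ a cluster of $T$ and $2\le|C\cap Y|<|Y|$. We write $\T|Y$ for the set of these restrictions.

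A \emph{network} on $X$ is a directed acyclic graph with one source, the \emph{root}, whose sinks are bijectively labelled by $X$. We allow parallel edges and nodes with one parent and one child, as both can be removed from the final output. The hybridization number $r(N)$ of a network $N$ is the sum of $d^-(v)-1$ over all nodes $v$ other than the root, where $d^-(v)$ is the in-degree of $v$.

A \emph{switching} selects one parent edge for every node other than the root, and thus gives every node a path up to the root. Under a switching, a node $v$ \emph{realizes} the set of taxa whose paths contain $v$. The network \emph{displays} $T$ if there is one switching under which all clusters of $T$ are realized. This is equivalent to the usual requirement that $T$ be obtainable from a subgraph by contracting edges. The value $h(\T)$ is the minimum of $r(N)$ over all networks that display every tree in $\T$. It does not increase when taxa, trees or clusters are deleted. Throughout, $k\ge1$ is the given parameter, and an \emph{obstruction} is a pair $(Y,\Sm)$ with $Y\subseteq X$, $\Sm\subseteq\T$ and $h(\Sm|Y)>k$. We write $k^{O(k)}$ for $(2k)^{O(k)}$.

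A network is \emph{binary} if the root has one child, every leaf has one parent, and every other node is a \emph{split node}, with in-degree 1 and out-degree 2, or a \emph{reticulation}, with in-degree 2 and out-degree 1. Every network can be made binary by refining and suppressing nodes. This keeps its hybridization number and the trees it displays. Counting edges shows that a binary network with $n$ leaves and $r$ reticulations has $n+r-1$ split nodes. We write $p(x)$ for the parent of a leaf $x$. A \emph{cherry} consists of two leaves with the same parent.

A set \emph{separates} two taxa if it contains exactly one of them. Two taxa $x,y$ are \emph{twins} if no cluster of $\T$ separates them. In that case we may delete $y$, because a network for the smaller instance becomes one for $\T$ when $x$ is replaced by the cherry $\{x,y\}$. An instance is \emph{twin-free} if it has at least three taxa and no twins. A binary network that displays a twin-free instance has no cherry.

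A \emph{link} of a binary network is an ordered pair $(x,y)$ of taxa such that $p(x)$ and $p(y)$ are split nodes and $p(x)$ is a child of $p(y)$. We call $x$ its \emph{lower end} and $y$ its \emph{upper end}. The following facts are standard for networks without cherries~\cite{IL,KS}.

\begin{lem}\label{lem:links}
Let $N$ be a binary network with $n\ge2$ leaves, $r$ reticulations and $s$ cherries.
\begin{enumerate}[label=(\alph*),noitemsep]
\item At most $2r+s-1$ split nodes have no leaf child, and fewer than $5r+3s$ taxa are not the lower end of a link.
\item Let $(x,y)$ be a link, and let $v$ realize a set $C$ with $|C|\ge2$. If $y\in C$, then $x\in C$. If $x\in C$ and $y\notin C$, then $v=p(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At least $n-r-s$ of the $n+r-1$ split nodes have a leaf child, which gives the first bound. If $x$ is not the lower end of a link, then $x$ or $p(x)$ is a child of the root, of a reticulation, or of a split node with no leaf child. There are at most $1+r+2(2r+s-1)$ such children. Each accounts for at most one taxon, except that the parent of a cherry accounts for two.

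(b) The node $v$ is not a leaf. Under every switching, the path of $x$ begins with $x,p(x),p(y)$ and the path of $y$ begins with $y,p(y)$.
\end{proof}

If $N$ displays a twin-free instance, its links therefore arrange the taxa into fewer than $5r$ disjoint sequences, the \emph{chains} of $N$. By (b), each cluster of the instance separates the two ends of at most one link.

\section{Approximating the chains}\label{sec:chains}

Let $\T$ be twin-free, and consider a partition of $X$ into sequences, which we call \emph{parts}. The \emph{pairs} of a part $Z=(z_1,\dots,z_m)$ are $(z_1,z_2),\dots,(z_{m-1},z_m)$, ordered from lowest to highest. A \emph{mark} of $Z$ is a cluster of the form
\[
B\cup\{z_1,\dots,z_i\},\qquad 1\le i<m,
\]
where $B$ is a possibly empty union of other parts. We call $B$ the \emph{base} of the mark and $i$ its \emph{height}. The mark separates the pair $(z_i,z_{i+1})$ and no other pair.

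The partition is a \emph{chain partition} if every cluster of $\T$ is a union of parts or a mark. Since $\T$ is twin-free, every pair is then separated by some mark. A chain partition is \emph{uniform} if any two marks that belong to the same part and to the same tree have the same base. \emph{Cutting} a pair means splitting its part between the two taxa of the pair. This preserves both the property of being a chain partition and uniformity.

The chains of a binary network that displays $\T$ form a chain partition. We first show that any chain partition with few parts is close to this one.

\begin{lem}\label{lem:close}
Let $\T$ be twin-free, and let $N$ be a binary network with at most $k$ reticulations that displays $\T$. In any chain partition with $q$ parts, at most $q+10k$ pairs are not links of $N$.
\end{lem}

\begin{proof}
Let $N$ have $c<5k$ chains. Form an undirected multigraph on $X$ with one edge for each pair and one edge for each link. It has $e=2n-q-c$ edges. Any two taxa are separated by a cluster, and at most two edges leave a cluster. Hence no two vertices are joined by three edge-disjoint paths. It follows that distinct cycles are edge-disjoint.

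There are at least $e-n+1$ cycles. If $d$ of them have length two, then $e\ge 2d+3(e-n+1-d)$, so $d\ge n-2q-2c$. A cycle of length two consists of a pair and a link on the same two taxa. These have the same orientation, because a cluster separating the two taxa contains the lower end of each. Thus at most $(n-q)-d\le q+2c$ pairs are not links.
\end{proof}

To produce obstructions, we need small subinstances that retain a chain partition. Call $(Y,\Sm)$ a \emph{sample} if $Y$ contains the first taxon, the second taxon (if any) and the last taxon of every part, and every two taxa in $Y$ are separated by a cluster of $\Sm\subseteq\T$.

\begin{lem}\label{lem:sample}
If $(Y,\Sm)$ is a sample, then $\Sm|Y$ is twin-free and the restricted parts form a chain partition for it. Every cluster of $\Sm$ restricts to a cluster of $\Sm|Y$. Marks restrict to marks, unions of parts restrict to unions of parts, and distinct bases remain distinct.
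\end{lem}

\begin{proof}
A cluster meets every part in an initial piece. It therefore contains the first taxa of two parts or the first two taxa of one part, and it misses the last taxon of some part. So its restriction is again a cluster, and $\Sm|Y$ is twin-free. The other statements hold because $Y$ contains both ends of every part.
\end{proof}

We will add the taxa one at a time, as in the iterative compression method of Reed, Smith and Vetta~\cite{RSV}. We may therefore assume that we have a network for all taxa but one.

\begin{lem}\label{lem:partition}
Let $\T$ be twin-free, let $z\in X$, and let $N_0$ be a binary network with fewer than $3k$ reticulations that displays $\T|(X\setminus\{z\})$. In polynomial time we can find either a uniform chain partition with $O(k)$ parts, or an obstruction with $O(k)$ taxa and $O(k^2)$ trees.
\end{lem}

\begin{proof}
Let $U$ be the set of taxa $u$ for which $\{u,z\}$ is a cluster of $\T$. Suppose that $|U|>5k$. Keep $z$ and $5k+1$ taxa $u\in U$, together with one tree containing each of these clusters $\{u,z\}$. This subinstance is twin-free. In a binary network that displays it, a link with upper end $u$ has lower end $z$, by Lemma~\ref{lem:links}(b). So at least $5k$ taxa are not upper ends, and there are at least $5k$ chains. The network thus has more than $k$ reticulations, and we have an obstruction. From now on, assume that $|U|\le5k$.

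\paragraph{A chain partition.}
If a cluster $C$ is not of the form $\{u,z\}$, then $C\setminus\{z\}$ has at least two taxa and is realized in $N_0$ under some switching. Such a cluster cannot separate a cherry of $N_0$. Since $\T$ is twin-free, every cherry of $N_0$ contains a taxon of $U$.

Take the links of $N_0$ that have neither end in $U$. They arrange $X$ into disjoint sequences, and by Lemma~\ref{lem:links}(a) there are $O(k)$ of these. A cluster $\{u,z\}$ contains no end of such a link. By Lemma~\ref{lem:links}(b), any other cluster meets each sequence in an initial piece and separates at most one of these links. We thus have a chain partition with $q=O(k)$ parts.

\paragraph{Uniformity.}
Whenever one tree has two marks of the same part with different bases and heights $i\le j$, call the set of pairs $(z_i,z_{i+1}),\dots,(z_j,z_{j+1})$ a \emph{critical interval}. For any binary network that displays the tree, this interval contains a pair that is not a link. Otherwise the two marks would be realized at $p(z_i)$ and $p(z_j)$ under the same switching, and would differ only in $z_{i+1},\dots,z_j$.

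The greedy algorithm for intervals finds a set of pairs that meets all critical intervals, together with equally many disjoint critical intervals. If this number is at most $q+10k$, we cut the chosen pairs. Two marks of one tree that belong to the same new part had the same base before the cuts, and hence also have the same base afterwards. So the result is uniform.

Otherwise, select $q+10k+1$ disjoint critical intervals. Form a sample that contains the trees defining them and the taxa of their lowest and highest pairs. This needs $O(k)$ taxa and $O(k^2)$ trees. By Lemma~\ref{lem:sample}, the restricted instance has a chain partition with $q$ parts and $q+10k+1$ disjoint critical intervals. By Lemma~\ref{lem:close}, the sample is an obstruction.
\end{proof}

\section{Straight networks}\label{sec:straight}

In this section, $\T$ is twin-free, a uniform chain partition is given, and $N$ is a binary network with at most $k$ reticulations that displays $\T$. We transform $N$ so that every part lies along a single path.

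Call a pair \emph{true} if it is a link of $N$, and \emph{false} otherwise. A mark is true or false according to the pair it separates. Cutting all false pairs would divide the parts into sequences, which we call \emph{segments}. A segment is \emph{long} if it has at least two taxa.

The parents of the taxa of a segment $S$ form a path in $N$. Delete all leaves of $N$ and contract each such path to one node, which we also call $S$. The \emph{outline} of $N$ consists of
\begin{itemize}[noitemsep]
\item the resulting directed graph, with an ordering of its nodes in which parents come after their children;
\item for each part, the list of its segment nodes, from the lowest segment to the highest; and
\item for each segment node, one bit that says whether the segment is long.
\end{itemize}
The outline does not record which taxa a segment contains, so it does not say where the false pairs are.

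We define two networks, the \emph{straight network} $N^\circ$ and the \emph{template} $M$. Starting from the graph of the outline, do the following for all parts $Z=(z_1,\dots,z_m)$ simultaneously.
\begin{enumerate}
\item Create a directed path $v_Z,v_m,v_{m-1},\dots,v_1$, and make the leaf $z_i$ a child of $v_i$ for each $i$.
\item Let $S_Z$ be the segment of $Z$ that comes last in the ordering of the nodes. Redirect its parent edges so that they enter $v_Z$. Delete the parent edges of the other segments of $Z$.
\item Let $A_1,\dots,A_g$ be the long segments of $Z$, from lowest to highest. Split the list of segments of $Z$ immediately after each $A_j$. This gives $g+1$ sublists, of which the last may be empty. For the $j$th sublist create a node $b_j$, called a \emph{bundle}, and let all remaining child edges of the segments in this sublist leave $b_j$ instead.
\item Make $b_{g+1}$ a child of $v_Z$. If $g\ge1$, make $b_1$ a child of $v_1$.
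\item The bundles $b_2,\dots,b_g$ are the \emph{middle bundles}. Only here do the two networks differ.
\begin{itemize}[noitemsep]
\item In $N^\circ$, let $z_i$ be the first taxon of $A_j$. Subdivide the edge $(v_i,v_{i-1})$ by a node $w_j$, and make $b_j$ a child of $w_j$.
\item In $M$, give $b_j$ the two parents $v_1$ and $v_Z$.
\end{itemize}
\end{enumerate}
Finally, delete the segment nodes and all nodes that have no taxon below them.

Both graphs are acyclic. To see this, place the new nodes for $Z$ at the position of $S_Z$ in the ordering. Every surviving old edge then keeps the position of its lower endpoint, and its upper endpoint can only become later. Moreover, $r(N^\circ)\le k$, and $r(M)-r(N^\circ)$ is the number of surviving middle bundles. Building $N^\circ$ requires the positions of the false pairs, whereas \emph{$M$ is determined by the outline and the parts alone}.

\begin{lem}\label{lem:routing}
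Let $T\in\T$, and let $\sigma$ be a switching under which $N$ displays $T$. Make the same choices in $N^\circ$ and in $M$, with arbitrary choices at the middle bundles of $M$. Then the following hold in both networks.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every cluster of $T$ that is a union of parts is realized.
\item Suppose that $T$ has a mark with base $B$ that separates a pair of the long segment $A_j$ of a part $Z$. Then $B$ is the set of taxa whose paths contain one of the bundles $b_1,\dots,b_j$ of $Z$.
\end{enumerate}
In particular, $N^\circ$ realizes every cluster of $T$ that is not a false mark.
\end{lem}

\begin{proof}
View $\sigma$ as a switching of the outline. For a node $v$ of the outline, let $D(v)$ be the set of nodes whose paths contain $v$. The path of a taxon in $N^\circ$ or $M$ corresponds to the following walk in the outline. It starts at $S_{Z'}$, where $Z'$ is the part of the taxon, and follows the parent edges selected by $\sigma$. Whenever it arrives at a segment of some part $Z''$, it \emph{jumps} to $S_{Z''}$. A step along a parent edge never enters $D(v)$ from outside, and it leaves $D(v)$ only if it starts at $v$.

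(a) Let $C$ be such a cluster. It separates no pair, so the node realizing it in $N$ is not the parent of a taxon that has a successor in its segment. Hence there is a node $v$ of the outline such that the segments in $D(v)$ are exactly those contained in $C$. For each part, either all or none of its segments lie in $D(v)$, so no jump enters or leaves $D(v)$. A walk therefore visits $v$ if and only if it starts in $D(v)$, that is, if and only if its taxon belongs to $C$. If $v$ is not a segment, it still realizes $C$. If $v$ is a segment of a part $Z'$, then all segments of $Z'$ lie in $D(v)$. In that case $v=S_{Z'}$, and $v_{Z'}$ realizes $C$.

(b) By Lemma~\ref{lem:links}(b), the segments in $D(A_j)$ are those contained in $B$, together with the segments of $Z$ up to and including $A_j$. So no jump at a part other than $Z$ enters or leaves $D(A_j)$. The walk of a taxon in $B$ thus stays in $D(A_j)$ until it arrives at a segment of $Z$, and it must arrive at one before it can reach the root. That segment lies in one of the first $j$ sublists. The walk of a taxon outside $B\cup Z$ starts outside $D(A_j)$, so it can arrive at $Z$ only through a later sublist. The path of a taxon in $Z$ contains no bundle of $Z$.

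For the last statement, consider a true mark of height $i$ as in (b). In $N^\circ$, the bundles attached at or below $v_i$ are exactly those among $b_1,\dots,b_j$ that survive. Hence $v_i$ realizes the mark.
\end{proof}

The template may fail in two ways: it may not display some tree, or it may have too many reticulations. The next two lemmas show that either failure points to a false pair.

\begin{lem}\label{lem:display}
If $M$ does not display a tree $T\in\T$, then there is a part in which $T$ has at least one mark and all marks of $T$ are false.
\end{lem}

\begin{proof}
Suppose that there is no such part, and take $\sigma$ as in Lemma~\ref{lem:routing}. For each part $Z$ in which $T$ has a mark, choose a true one. Let it have base $B$ and separate a pair of $A_j$. Select the parent $v_1$ for the bundles $b_2,\dots,b_j$, and the parent $v_Z$ for the other middle bundles of $Z$. By Lemma~\ref{lem:routing}(b), each node $v_i$ now realizes $B\cup\{z_1,\dots,z_i\}$. By uniformity, these sets include all marks of $Z$ in $T$, true or false. The remaining clusters of $T$ are realized by Lemma~\ref{lem:routing}(a). So $M$ displays $T$.
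\end{proof}

\begin{lem}\label{lem:size}
If $r(M)\ge3k$, then at least one of the following holds.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There are two taxa, each the first or second of its part, such that every cluster separating them is a false mark.
\item There are a part $Z$ and a part consisting of a single taxon $u$ with the following property. Some mark of $Z$ contains $u$, and either the lowest pair separated by such a mark or the pair just below it is false.
\end{enumerate}
\end{lem}

\begin{proof}
Make $N^\circ$ binary by refining and suppressing nodes, and call the result $N^\bullet$.

First suppose that $N^\bullet$ has a cherry $\{x,y\}$. No cluster separating $x$ and $y$ can be realized in $N^\bullet$, so by Lemma~\ref{lem:routing} every such cluster is a false mark. For $i\ge3$, the node $v_i$ of a part has exactly two children, namely $z_i$ and a node that has $z_1$ and $z_2$ below it. Hence $z_i$ is not in a cherry, and (a) holds.

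Now suppose that $N^\bullet$ has no cherry. Since $r(M)\ge3k$, at least $2k$ middle bundles survive. Their nodes $w_j$ are distinct split nodes of $N^\bullet$. By Lemma~\ref{lem:links}(a), one of them, say $w_j$ in the part $Z$, has a leaf child $u$. The child of $w_j$ on the path of $Z$ has the long segment $A_{j-1}$ below it and is not a leaf. So in $N^\circ$, the taxon $u$ is the only taxon below $b_j$, and its path contains $b_j$ under every switching. It follows that $u$ forms a part by itself. By Lemma~\ref{lem:routing}(b), a mark that separates a pair of $A_i$ contains $u$ if and only if $i\ge j$.

The first pair of $A_j$ is separated by some mark, and this mark contains $u$. Let $e$ be the lowest pair of $Z$ that is separated by a mark containing $u$. If $e$ is below the first pair of $A_j$, then it lies in none of $A_1,\dots,A_{j-1}$ and is therefore false. If $e$ is the first pair of $A_j$, then the pair just below it exists, because $j\ge2$, and is false. So (b) holds.
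\end{proof}

\section{Finding a network or an obstruction}\label{sec:search}

Let $\T$ be twin-free, and suppose that we have a uniform chain partition with $q=O(k)$ parts. If a network $N$ as in Section~\ref{sec:straight} exists, then by Lemma~\ref{lem:close} it has at most $2q+10k$ segments. The other nodes of its outline are the root, at most $k$ reticulations and at most $2k-1$ split nodes.

We try every possible outline. That is, we try every ordered acyclic graph with at most $2q+13k$ nodes, one root, and one or two parent edges at every other node. We combine it with every choice of $q$ disjoint nonempty lists of non-root nodes, one for each part, and every choice of the bits. There are $k^{O(k)}$ possibilities. A \emph{gap} is a position between two consecutive nodes of a list. In the outline of $N$, the gaps correspond to the false pairs.

For each outline we run a bounded search. A \emph{state} assigns pairs to some of the gaps, in such a way that the gaps of each list receive distinct pairs of the corresponding part, in the same order. Initially nothing is assigned. In a state, we cut the assigned pairs and split the lists at the assigned gaps. This gives a uniform chain partition with $O(k)$ parts, and one list for each part. Parts and marks below refer to this partition.

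We build the template $M$. If $r(M)\le3k-1$, we try all its switchings to test whether it displays $\T$. If it does, we output $M$ and stop. Otherwise we collect the following \emph{candidate} pairs.
\begin{enumerate}[label=(C\arabic*)]
\item For every two taxa that are each the first or second of their part, choose a cluster separating them. If it is a mark, take the pair that it separates.
\item For every part $Z$ and every part consisting of a single taxon $u$, take the lowest pair of $Z$ separated by a mark containing $u$, and the pair just below it, as far as these exist.
\item If $r(M)\le3k-1$, choose a tree $T$ that $M$ does not display. For every part in which $T$ has a mark, take the pair separated by the lowest such mark.
\end{enumerate}
We then recurse on every state obtained by assigning one candidate to one unassigned gap.

\begin{lem}\label{lem:search}
The search visits $k^{O(k)}$ states in total and takes time $k^{O(k)}\poly(n,t)$. If $h(\T)\le k$, it outputs a network, whatever choices are made in (C1) and (C3).
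\end{lem}

\begin{proof}
A state has $O(k^2)$ candidates and $O(k)$ gaps, and the recursion has depth $O(k)$. Each state takes time $8^k\poly(n,t,k)$. Together with the number of outlines, this gives the stated bounds.

Let $N$ be a binary network with at most $k$ reticulations that displays $\T$, and consider the search for its outline. Call a state \emph{correct} if every assigned gap has received the false pair that it represents. The initial state is correct. Cutting false pairs does not change the segments. So in a correct state, $M$ is the template of $N$ with respect to the current parts.

Suppose that $M$ is not output. If $r(M)\ge3k$, then a candidate from (C1) or (C2) is false, by Lemma~\ref{lem:size}. Otherwise a candidate from (C3) is false, by Lemma~\ref{lem:display}. This false pair has not yet been cut, so one of the recursive calls is on a correct state with one more assigned gap. As there are finitely many gaps, the search eventually outputs a network.
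\end{proof}

An unsuccessful search depends on only a small portion of the input. This portion is an obstruction.

\begin{lem}\label{lem:obstruction}
If the search outputs no network, then we can find an obstruction with $k^{O(k)}$ taxa and trees within the same time bound.
\end{lem}

\begin{proof}
For every visited state, put into $Y$ the first, second and last taxon of each part, and both taxa of each candidate. Put into $\Sm$ a tree containing each cluster chosen in (C1), a tree containing each lowest mark used in (C2), and the tree chosen in (C3). Finally, for every two taxa in $Y$, add a tree with a cluster separating them. Both sets have size $k^{O(k)}$, and $(Y,\Sm)$ is a sample for the partition of every visited state. By Lemma~\ref{lem:sample}, $\Sm|Y$ is twin-free, and the restricted initial partition is a uniform chain partition with $q$ parts.

We claim that the search on $\Sm|Y$ can make the same choices, visit the same states, and also output nothing. The outlines are the same, as they depend only on $q$ and $k$. Consider a state of the original search, with template $M$. The corresponding template $M'$ for $\Sm|Y$ is obtained by deleting the leaves outside $Y$ and suppressing their parents. So $r(M')=r(M)$.

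Suppose that $r(M)\le3k-1$, and let $T$ be the tree chosen in (C3). We show that $M'$ does not display $T|Y$. Suppose that it does, and use the same switching in $M$. Let $C$ be a cluster of $T$. By Lemma~\ref{lem:sample}, $C\cap Y$ is a cluster of $T|Y$, so it is realized at some node $v$ of $M'$. In a template, a node $v_i$ with $i<m$ on the path of a part $(z_1,\dots,z_m)$ realizes $\{z_1,\dots,z_i\}$ together with a union of other parts that does not depend on $i$. All other inner nodes realize unions of parts. Recall that $Y$ contains both ends of every part. If $C$ is a union of parts, then $v$ therefore realizes $C$ in $M$. If $C$ is a mark of $Z$ of height $i$, then $v$ lies on the path of $Z$, the union of other parts there is the base of $C$, and $v_i$ realizes $C$ in $M$. Thus $M$ displays $T$, a contradiction.

So $M'$ is not output, and $T|Y$ can be chosen in (C3) whenever that rule applies. Each part has the same first two taxa as before, and the parts with a single taxon are unchanged. Each original candidate is still a pair, and the mark that determined it is still present. Passing to the sample introduces no lower marks. Hence the same choices give the same candidates and the same recursive calls. This proves the claim, and Lemma~\ref{lem:search} now gives $h(\Sm|Y)>k$.
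\end{proof}

We can now put the algorithm together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the taxa one at a time, maintaining a binary network $N_0$ with at most $3k-1$ reticulations that displays the restriction of $\T$ to the taxa added so far. For up to two taxa this is trivial.

After adding a taxon $z$, repeatedly delete one of two twins, and delete the same taxa from $N_0$. If $z$ is deleted, the restriction of $N_0$ displays the reduced instance. If only one taxon remains, a tree displays it. Otherwise the reduced instance is twin-free and contains $z$. Lemma~\ref{lem:partition} then gives an obstruction or a uniform chain partition with $O(k)$ parts. In the latter case, Lemmas~\ref{lem:search} and~\ref{lem:obstruction} give an obstruction or a network with at most $3k-1$ reticulations.

An obstruction for a restriction of $\T$ is an obstruction for $\T$, so if we find one we output it. Otherwise we reinsert the deleted twins in reverse order, make the network binary, and continue with the next taxon. There are $n$ rounds, each taking time $k^{O(k)}\poly(n,t)$.
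\end{proof}

\section{Level and incorrect branches}\label{sec:ext}

The \emph{level} of a binary network is the largest number of reticulations in one of its biconnected components. It can be much smaller than the hybridization number. We approximate it by the standard decomposition along incompatible clusters~\cite{GBBS,HRS,KS}. We include the argument because the network has to display whole trees.

\begin{cor}\label{cor:level}
Let $\ell\ge1$. If some binary network of level at most $\ell$ displays $\T$, then one of level at most $3\ell-1$ can be found in time $\ell^{O(\ell)}\poly(n,t)$.
\end{cor}

\begin{proof}
Two clusters are \emph{incompatible} if they intersect and neither contains the other. Consider the graph on the clusters of $\T$ defined by this relation. For each component $K$ with at least two clusters, let $\T_K$ be obtained from $\T$ by deleting all clusters outside $K$.

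We first show that $h(\T_K)\le\ell$. Take a binary network of level at most $\ell$ that displays $\T$, and call the components left after removing its cut edges \emph{blobs}. Each blob has at most $\ell$ reticulations. Under every switching, all taxa below a cut edge use that edge. Hence clusters realized in different blobs are compatible, even under different switchings, and all clusters of $K$ are realized in one blob. Deleting one parent edge of each reticulation outside this blob does not change the sets realized in it. This proves the claim. By Theorem~\ref{thm:main}, we can find a network $N_K$ with at most $3\ell-1$ reticulations that displays $\T_K$.

Let $X_K$ be the union of the clusters in $K$. Its \emph{atoms} are the maximal subsets of $X_K$ in which no two taxa are separated by a member of $K$. Consider a cluster $C\notin K$. If $C$ contains a member of $K$, it contains every cluster of $K$ incompatible with that member, and hence contains $X_K$. Otherwise $C$ lies in one atom or is disjoint from $X_K$. For two components $K$ and $K'$, it cannot be that a member of $K$ contains $X_{K'}$ and a member of $K'$ contains $X_K$. Since incompatible clusters intersect, it follows that $X_K$ and $X_{K'}$ are disjoint, or one lies in an atom of the other.

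There is therefore a tree whose nodes correspond to $X$, the single taxa, the isolated clusters, the sets $X_K$ and their atoms. In this tree, the children of $X_K$ are its atoms. For each $K$, restrict $N_K$ to one taxon per atom, make it binary, and substitute it for the node $X_K$ and its child edges. The switchings of these subnetworks can be chosen independently, so the result displays $\T$. The subnetworks are joined by cut edges, so after refining the remaining nodes the level is at most $3\ell-1$.
\end{proof}

Estimation error and incomplete lineage sorting produce branches that the network should not have to explain. We model this by allowing edges of the input trees to be contracted. The small obstructions of Theorem~\ref{thm:main} let us choose these edges, even when every tree contains some.

\begin{cor}\label{cor:errors}
Let $k\ge1$ and $d\ge0$ be integers.
\begin{enumerate}[label=(\alph*)]
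\item Suppose that contracting at most $d$ edges in total reduces the hybridization number to at most $k$. Then in time $k^{O(k(d+1))}\poly(n,t)$ we can find at most $d$ contractions and a network with at most $3k-1$ reticulations that displays the contracted trees.
\item Suppose that contracting at most $d$ edges in \emph{each} tree reduces the hybridization number to at most $k$. Then in time $k^{O(k)}\poly(n,t)$ we can find at most $k^{O(k)}d$ contractions in each tree and a network with at most $3k-1$ reticulations that displays the contracted trees.
\end{enumerate}
\end{cor}

\begin{proof}
Given an obstruction $(Y,\Sm)$, choose for each $T\in\Sm$ and each cluster of $T|Y$ one edge of $T$ whose cluster restricts to it. This gives a set $E$ of at most $F=k^{O(k)}$ edges. Any set of contractions that reduces the hybridization number to at most $k$ must include an edge of $E$. Branching on this edge proves (a).

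For (b), we use the round-or-cut method~\cite{CFLP}. We may assume that $d\le n$. Introduce a variable $x_e\in[0,1]$ for each inner edge $e$ of each tree. Require that the variables of each tree sum to at most $d$. Also require $\sum_{e\in E}x_e\ge1$ for every set $E$ of edges whose clusters alone force a hybridization number greater than $k$. By assumption, this system is feasible.

Given a point $x$ that satisfies the bounds and the constraints for the individual trees, contract all edges with $x_e\ge1/F$. There are at most $Fd$ of these in each tree. Apply Theorem~\ref{thm:main} to the contracted trees. If it returns a network, we stop. Otherwise we obtain a set $E$ of at most $F$ uncontracted edges, and $x$ violates the constraint for $E$. Use this procedure as the separation oracle of the ellipsoid method~\cite{GLS}. If we never stopped, the method would certify infeasibility after polynomially many calls. Since the system is feasible, one of these calls returns a network.
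\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that neither the number of input trees nor their degrees prevent a constant-factor approximation of the hybridization number in FPT time. The loss in our algorithm has a single source. Each middle bundle costs one extra reticulation, and there can be $2k-1$ of them, because that is how many split nodes without a leaf child an optimal network can have.

The first open problem is to determine the best ratio achievable in FPT time. The bound $2k-1$ is attained only when every reticulation is the parent of a leaf, so a separate treatment of such reticulations might lower the ratio. The second is to determine the size of the obstructions. Does every instance with hybridization number at least $3k$ have an obstruction with only $\poly(k)$ taxa? Finally, all our arguments assume that the trees have the same taxa. It would be useful to extend them to trees from which a bounded number of taxa are missing.

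\end{document}
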